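\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[font=small]{caption}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\bs}{\boldsymbol}
\newcommand{\bb}{\mathbb}
\newcommand{\cl}{\mathcal}
\newcommand{\Amap}{{\sf A}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Choosing the dither: optimal consistent hashing in polynomial time\\
via softened quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A consistent hashing, or sparse partition, divides $\bb R^n$ into cells of diameter at most $\Delta$ so that no set of diameter $\Delta/\Gamma$ meets more than $\Lambda$ cells. Such partitions underlie many recent streaming, parallel and dynamic algorithms for high-dimensional data. The best possible trade-off is $\log\Lambda\simeq\log n+n/\Gamma$. In Euclidean space it has so far been attained only with evaluation time exponential in $n$, while polynomial-time constructions have $\Gamma^{2/3}$ in place of $\Gamma$.

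We close this gap. Our map is a uniform scalar quantizer whose dither is computed from the input, in polynomial time and from a seed of polynomial length. For all but a $2^{-n}$ fraction of the seeds, it achieves $\Lambda=O(n\log n)\,e^{O(n/\Gamma)}$ for all sets, all $\Gamma$ and all $\ell_q$-norms with $2\leq q\leq\infty$ at once. The dither is found by applying a second, softened dithered quantizer to the \emph{weights} of candidate dithers along a binary tree. The method also gives the optimal trade-off for each fixed $1<q<2$, and the exponent $n/\Gamma^{1-\epsilon}$ for $\ell_1$ and all other unconditional norms. Lastly, a list containing all the cells that meet a given ball can be computed in time polynomial in the bound $\Lambda$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Sparse partitions were introduced by Jia, Lin, Noubir, Rajaraman and Sundaram for universal network design \cite{jia,filtser}. They divide a metric space into cells of bounded diameter in such a way that every small ball meets few cells. Czumaj, Filtser, Jiang, Krauthgamer, Vesel\'y and Yang \cite{czumaj} turned them into an algorithmic tool on $\bb R^n$ under the name of \emph{consistent hashing}, where the cell of a point must be computable from this point alone. The tool now serves in streaming facility location \cite{czumaj}, in fast, parallel and dynamic clustering \cite{kcenter,mpc,kmeans} and in tree embeddings \cite{trees}; see \cite{bhore} for a recent account. Its $\ell_\infty$ version is studied in replicability and differential privacy under the name of \emph{secluded partitions} \cite{secluded,ghentiyala}.

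Two parameters describe such a partition. The \emph{gap} $\Gamma$ is the ratio between the diameter of the cells and that of the test sets, and the \emph{consistency} $\Lambda$ bounds the number of cells met by a test set. Ball carving gives $\Lambda=O(n\log n)\,e^{O(n/\Gamma)}$ in Euclidean space \cite[Thm.~5.1]{czumaj}, and the exponent $n/\Gamma$ cannot be improved. However, locating a point in that partition takes time exponential in $n$.

What is known in polynomial time is much weaker. A second construction in \cite[Thm.~5.3]{czumaj} has polynomial consistency, but its gap is $n^{3/2}$ where $n/\log n$ would be optimal. Filtser \emph{et al.}\ \cite[Lemma~3.2]{kcenter} showed that a randomly shifted grid gives $\Lambda=\poly(n)\,e^{O(n/\Gamma^{2/3})}$ in expectation, and the later constructions used in \cite{kmeans,trees} have the same exponent. To our knowledge, it has remained open whether the optimal trade-off is compatible with polynomial evaluation time.

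We show that it is. Our starting point is the analysis of dithered quantization that Jacques and Cambareri \cite{jc} developed for a different purpose, namely quantized dimensionality reduction. We borrow three principles from it. First, a random dither makes a quantizer exact in expectation. Second, this exactness passes to products of quantities that are dithered independently, which is the basis of their bi-dithered map. Third, one can compare the quantizations of nearby points by \emph{softening} the thresholds and treating separately the few indices where the perturbation is large, a device that goes back to \cite{pv,jacques}.

In short, we apply these principles to the choice of the dither itself. Each input $\bs x$ gives a weight to exponentially many candidate dithers, and favours those that keep $\bs x$ away from the quantizer thresholds. We build the candidates block by block along a binary tree. After each merge we quantize their weights, so that all but polynomially many become zero. The quantizer used for this step is unbiased and has a soft threshold. As a result, a candidate that is selected somewhere in a ball must have a large weight at the center of this ball, once the threshold is relaxed on a small subtree. Few candidates can have this property.

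The paper is organized in the following way. Sec.~\ref{sec:main} sets up the problem and states our three results. Sec.~\ref{sec:discussion} gives some consequences, compares the construction with earlier ones and lists open questions. The proofs occupy Secs.~\ref{sec:proof-main} and~\ref{sec:proof-list}. A moment inequality, the treatment of finite precision and the classical lower bound are in Apps.~\ref{app:moment}--\ref{app:lower}.

\paragraph*{Conventions:} Throughout, $n\geq2$, $[n]:=\{1,\dots,n\}$, and $\log$ is the natural logarithm. Vectors are written in bold, and scalar functions act on them componentwise. The closed unit ball of $\|\cdot\|_q$ is $\bb B^n_q$, and $\|\bs z\|_{L_q}:=n^{-1/q}\|\bs z\|_q$ is the normalized norm, which is nondecreasing in $q$. We write $|\cl S|$ for the cardinality of a set and $\lambda_+:=\max(\lambda,0)$. The letters $C,c$ denote positive absolute constants that may differ between occurrences. We write $A\lesssim B$ for $A\leq CB$, and $A\simeq B$ when $A\lesssim B\lesssim A$. Running times count bit operations.

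\section{Main Results}
\label{sec:main}

The \emph{cells} of a map $\Amap$ defined on $\bb R^n$ are the preimages of its values. Thus $|\Amap(\cl S)|$ is the number of cells met by a set $\cl S$.

\begin{definition}[Consistent hashing \cite{jia,czumaj}]
\label{def:hash}
Given a norm on $\bb R^n$, a map $\Amap$ is a \emph{$(\Gamma,\Lambda)$-hash} with diameter bound $\Delta$ if its cells have diameter at most $\Delta$ and $|\Amap(\cl S)|\leq\Lambda$ for every $\cl S\subset\bb R^n$ of diameter at most $\Delta/\Gamma$.
\end{definition}

For every norm and every $\Gamma\geq1$, known arguments (see \cite{secluded} and App.~\ref{app:lower}) force
\begin{equation}
\label{eq:lower}
\Lambda\geq\max\{n+1,\ (1+1/\Gamma)^n\},\qquad\text{hence}\qquad\log\Lambda\gtrsim\log n+n/\Gamma.
\end{equation}

Let $\cl Q(\lambda):=\delta(\lfloor\lambda/\delta\rfloor+\frac12)$ be the uniform quantizer of resolution $\delta>0$. The randomly shifted grid of \cite{kcenter} is the dithered quantizer $\bs x\mapsto\cl Q(\bs x+\bs\xi)$, with $\bs\xi$ uniform in $[0,\delta]^n$. Its exponent $2/3$ is not an artifact of the analysis. Indeed, take $\delta=1$, so that $\Delta=\sqrt n$, and a Euclidean ball of radius $r=\sqrt n/(2\Gamma)$. By Steiner's formula, the expected number of cells that it meets is
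$$
\vol\big([0,1]^n+r\bb B^n_2\big)=\sum_{j=0}^n\binom nj\vol(\bb B^j_2)\,r^j\ \geq\ 2^{\lfloor n/(2\Gamma)^{2/3}\rfloor},
$$
since the term of index $j\geq1$ is at least $(2nr/j^{3/2})^j$. The loss comes from the many coordinates of $\bs x+\bs\xi$ that lie very close to a threshold.

We therefore let the dither depend on the input. A \emph{dither rule} is a function $\bs\xi:\bb R^n\to\{0,\delta/2\}^n$ that depends only on the first $\lceil\log_2n\rceil$ binary digits of the fractional parts of the $x_i/\delta$. Its running time is the time needed to compute $\bs\xi(\bs x)$ from these digits. It defines the map
\begin{equation}
\label{eq:map}
\Amap(\bs x):=\cl Q\big(\bs x+\bs\xi(\bs x)\big)-\bs\xi(\bs x).
\end{equation}
For any rule we have $\|\Amap(\bs x)-\bs x\|_\infty\leq\delta/2$, so the cells have $\ell_q$-diameter at most $\delta n^{1/q}$. Our first result says that a suitable rule also attains \eqref{eq:lower}.

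\begin{proposition}[Optimal consistent hashing in polynomial time]
\label{prop:euclid}
There is a dither rule, specified by a seed of $n^C$ uniform random bits and running in time $n^C$, with the following property. With probability at least $1-2^{-n}$ over the seed,
\begin{equation}
\label{eq:euclid}
\big|\Amap(\bs x+r\bb B^n_2)\big|\ \leq\ Cn\log(n)\,\exp\big(C\sqrt n\,r/\delta\big)\qquad\text{for all $\bs x\in\bb R^n$ and $r>0$}.
\end{equation}
In this case, for all $q\in[2,\infty]$ and all $\Gamma\geq1$, the map $\Amap$ is a $(\Gamma,\,Cn\log(n)\,e^{Cn/\Gamma})$-hash for the $\ell_q$-norm, with diameter bound $\delta n^{1/q}$.
\end{proposition}

In particular, the gap $\Gamma=n/\log n$ is reached with $\Lambda=\poly(n)$, and the gap $\Gamma=n$ with $\Lambda\lesssim n\log n$. Once a good seed is fixed, $\Amap$ is deterministic and the guarantee covers all sets, including those chosen with knowledge of the seed.

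The proof is given in Sec.~\ref{sec:proof-main}, and we outline it here for $\delta=1$. For an input $\bs y$, weight the candidate dithers by a product distribution whose $i$-th factor vanishes when $y_i+\xi_i$ is a threshold. If we kept each candidate with probability equal to its weight, using random numbers shared by all inputs, about one candidate would survive. Finding it would require an exponential search. We instead discard candidates gradually, at each node of a binary tree over the coordinates, by an unbiased quantization of their weights.

Every node now has a threshold of its own, and hard thresholds would bring back the defect of the shifted grid. We therefore let the quantized weight fade to zero over a window of length $L$ on the logarithmic scale. This has two costs. The lists of candidates grow by a factor $e^{O(L)}$, and a perturbation of a log-weight is typically amplified by $1+O(1/L)$ at each level. Since the tree has only $\log_2n$ levels, the choice $L\simeq\log n$ makes the first cost polynomial and the total amplification bounded.

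It remains to control all the points $\bs y$ of a ball around $\bs x$ together. For each of them, the nodes at which the perturbation $\bs x-\bs y$ is large form a subtree $W$ with $O(k)$ nodes, where $k=1+\sqrt n\,r$. On $W$ we replace the quantizer by a relaxed one, which never discards a candidate and does not increase the expected total weight. The candidate selected at $\bs y$ then keeps, at $\bs x$, a fraction $e^{-O(k)}$ of its weight. As there are only $e^{O(k)}$ such subtrees, \eqref{eq:euclid} follows.

\medskip
The argument is not tied to the Euclidean norm. For $p>1$, let
$$
\rho_p(\bs z):=\max\big\{\|\bs z\|_1,\ n\,\|\min(1,|\bs z|)\|_{L_p}\big\},\qquad
\cl B_k(\bs x):=\big\{\bs y\in\bb R^n:\ \rho_p\big((\bs y-\bs x)/\delta\big)\leq k\big\}.
$$
The function $\rho_p$ is even and subadditive, and it satisfies
\begin{equation}
\label{eq:rho}
\rho_p(\bs z)\leq n\|\bs z\|_{L_q}\quad\text{if }q\geq p,\qquad\qquad
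\rho_p(\bs z)\leq n\|\bs z\|_{L_1}^{1/p}\quad\text{if }\|\bs z\|_{L_1}\leq1.
\end{equation}

\begin{proposition}[Beyond the Euclidean norm]
\label{prop:general}
Let $\alpha\geq4$ be an integer and $p:=\alpha/(\alpha-2)$. There is a dither rule, specified by a seed of $n^{C\alpha}$ uniform random bits and running in time $n^{C\alpha}$, such that, with probability at least $1-2^{-n}$,
\begin{equation}
\label{eq:general}
\big|\Amap(\cl B_k(\bs x))\big|\ \leq\ n\log(n)\,e^{C\alpha^2k}\qquad\text{for all $\bs x\in\bb R^n$ and $k\geq1$}.
\end{equation}
\end{proposition}

Some dynamic algorithms also need to visit the cells that surround a point \cite{kmeans,trees}. Our last result makes the count \eqref{eq:general} effective.

\begin{proposition}[Listing the nearby cells]
\label{prop:list}
For the rule of Prop.~\ref{prop:general}, the following holds together with \eqref{eq:general}, with the same probability. Given any $\bs x\in\bb R^n$ and any integer $k\geq1$, one can compute in time $n^{C\alpha}e^{C\alpha^2k}$ a list of at most $n\log(n)\,e^{C\alpha^2k}$ points that contains $\Amap(\cl B_k(\bs x))$. The points are returned as offsets from $\delta\lfloor\bs x/\delta\rfloor$.
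\end{proposition}

\section{Consequences, Discussion and Perspectives}
\label{sec:discussion}

Table~\ref{tab:compare} places Prop.~\ref{prop:euclid} among the known Euclidean constructions. We first describe what our results give in related settings, and then where their ingredients come from.

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l|l}
{\bf Construction}&{\bf Consistency $\Lambda$}&{\bf Guarantee}&{\bf Time}\\
\hline
Ball carving \cite[Thm.~5.1]{czumaj}&$O(n\log n)\,e^{O(n/\Gamma)}$&all sets&exponential\\
\cite[Thm.~5.3]{czumaj}&$\poly(n)$, for $\Gamma\simeq n^{3/2}$&all sets&$\poly(n)$\\
Shifted grid \cite[Lemma~3.2]{kcenter}&$\poly(n)\,e^{O(n/\Gamma^{2/3})}$&one set, in expectation&$O(n)$\\
\cite[Lemma~8.2]{kmeans}&$\poly(n\log M)\,e^{O(n/\Gamma^{2/3})}$&all sets in $[M]^n$&$\tilde O(\Lambda)$\\
\hline
Prop.~\ref{prop:euclid}&$O(n\log n)\,e^{O(n/\Gamma)}$&all sets, all $\Gamma$&$\poly(n)$\\
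Lower bound \eqref{eq:lower}&$\max\{n+1,(1+1/\Gamma)^n\}$&&
\end{tabular}
\caption{Consistent hashing for the Euclidean norm on $\bb R^n$.}
\label{tab:compare}
\end{table}

\subsection{Scope of the results}

\paragraph{(a) Other norms:} A norm is \emph{unconditional} if it is invariant under sign changes of the coordinates. By Lozanovskii's theorem \cite{loz}, such a norm satisfies, after a positive rescaling of each coordinate,
\begin{equation}
\label{eq:loz}
\|\bs z\|_{L_1}\leq\|\bs z\|\leq\|\bs z\|_\infty\qquad\text{for all }\bs z\in\bb R^n.
\end{equation}
We take this rescaling as given. For $\ell_1$ it is a division by $n$.

\begin{corollary}
\label{cor:norms}
In each case below, a dither rule running in time $\poly(n)$ yields, with probability at least $1-2^{-n}$, a $(\Gamma,\Lambda)$-hash for all $\Gamma\geq1$.
\begin{itemize}
\item[(i)] For the $\ell_q$-norm with fixed $q\in(1,\infty]$, one has $\Lambda=O(n\log n)\,e^{O(n/\Gamma)}$.
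\item[(ii)] For fixed $\epsilon\in(0,1)$ and all norms satisfying \eqref{eq:loz}, one has $\Lambda=O(n\log n)\,e^{O(n/\Gamma^{1-\epsilon})}$.
\end{itemize}
The implied constants and the degree of the polynomial depend only on $q$ or on $\epsilon$.
\end{corollary}
\begin{proof}
For (i), choose $\alpha$ so that $p\leq q$, and let $\Delta=\delta n^{1/q}$. By \eqref{eq:rho}, a set of diameter at most $\Delta/\Gamma$ that contains $\bs x$ lies in $\cl B_k(\bs x)$ with $k=1+n/\Gamma$. For (ii), choose $\alpha\geq2/\epsilon$ and $\Delta=\delta$, which is a valid diameter bound by \eqref{eq:loz}. By \eqref{eq:loz} and \eqref{eq:rho}, the same inclusion holds with $k=1+n/\Gamma^{1-2/\alpha}$. In both cases we conclude by \eqref{eq:general}.
\end{proof}

\paragraph{(b) Secluded partitions:} Take $q=\infty$ and $\delta=1$ in Prop.~\ref{prop:euclid}. The cells lie in unit cubes, and for all $\epsilon>0$ every $\ell_\infty$-ball of radius $\epsilon$ meets at most $Cn\log(n)\,e^{C\epsilon n}$ of them. The exponent matches the lower bound $(1+2\epsilon)^n$ of \cite{secluded} up to a constant. The explicit product partitions of \cite{secluded} lose a factor $\log(1/\epsilon)$ in this exponent. Partitions that are secluded at many scales at once were recently studied in \cite{ghentiyala}, where the efficient construction also has weaker parameters than the existential one.

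\paragraph{(c) Data reduction for clustering:} Suppose that $N$ points are covered by $K$ Euclidean balls of a known radius $r$. Following \cite{kcenter}, hash them with $\delta=\Gamma r/\sqrt n$ and keep one point per occupied cell. Every point is within $\Gamma r$ of a kept one, and by \eqref{eq:euclid} at most $CKn\log(n)\,e^{Cn/\Gamma}$ points are kept. When $n=O(\log N)$, this leaves $KN^{O(1/\Gamma)}\poly(\log N)$ points, in time $N\poly(\log N)$. The bound for the shifted grid has $N^{O(1/\Gamma^{2/3})}$ instead.

\paragraph{(d) Neighborhood queries:} Apply Prop.~\ref{prop:list} to a Euclidean ball of radius $r\leq\Delta=\delta\sqrt n$, and delete the listed points farther than $r+\Delta/2$ from its center. The list still names every cell that meets the ball, and all the cells it names lie within $2\Delta$ of the center. This is the type of query required in \cite[Def.~8.1]{kmeans}.

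\subsection{Connections with earlier constructions}

In \cite{pv,jacques,jc}, the softened thresholds appear only in the proofs, where they bound a hard quantizer from both sides. Here one softened quantizer is part of the algorithm, and only its relaxed version is a tool of the analysis. Our exceptional subtree $W$ plays the role of the exceptional set of indices in the continuity lemma of \cite{jc}.

The idea of choosing the shift of a grid according to the input, with a product weight that vanishes at the thresholds, is due to Kindler, O'Donnell, Rao and Wigderson \cite{korw}. Their rounding scheme scans an exponentially long sequence of shifts, much as ball carving \cite{ai,czumaj} scans a sequence of centers. It bounds the probability of separating a fixed pair of points. Such a bound says nothing about $\Lambda$, since a cell can be split into arbitrarily many pieces inside a tiny random ball with almost no effect on this probability.

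Other steps have well-known relatives. Merging and thinning weighted lists along a tree is the pattern of divide-and-conquer sequential Monte Carlo \cite{dcsmc}, and comparing weights with uniform variables is the basis of priority sampling \cite{dlt}. Lemma~\ref{lem:exist} uses a size-biased expectation of the kind familiar from branching processes \cite{lpp}. Finally, the use of limited independence and of a union bound over a net of the torus follows \cite{czumaj}.

Three questions are left open. First, we have not optimized the constants, and the degree of our polynomial running time is far too large for practical use. Second, we do not know how to certify a good seed, or find one deterministically, in polynomial time. Third, for $\ell_1$ we obtain $\Gamma^{1-\epsilon}$ rather than $\Gamma$, and we do not treat general norms.

\section{Proof of Propositions~\ref{prop:euclid} and~\ref{prop:general}}
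\label{sec:proof-main}

We prove Prop.~\ref{prop:general}, of which Prop.~\ref{prop:euclid} is the case $\alpha=4$. By scaling, we take $\delta=1$. We may also assume that $n=2^h$ for an integer $h\geq1$. Indeed, padding the input with zeros at most doubles $n$ and $\rho_p$, and deleting the added coordinates from the output cannot increase the number of values. We fix
\begin{equation}
\label{eq:param}
J:=n^{6\alpha},\qquad L:=\log J,\qquad\tau:=J^{-2},\qquad m:=50nh.
\end{equation}
These satisfy $L\geq4\alpha h$ and $mn\leq J$.

\paragraph{Softened quantization of a weight:} Let $w\in[0,\tau]$ be a weight and $\zeta\in(0,1]$ a dither. The usual dithered quantization of $w$ at resolution $\tau$ returns $\tau$ if $w\geq\tau\zeta$, and $0$ otherwise. We measure how far this threshold is exceeded by the \emph{margin}
$$
s=s(w,\zeta):=\min\big\{L,\ \log\tfrac{w}{\tau\zeta}\big\}\in[-\infty,L].
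$$
With $\kappa:=1+L/(\alpha+1)$, we define the \emph{softened} and the \emph{relaxed} quantizers by
\begin{equation}
\label{eq:F}
F(w,\zeta):=\frac{\tau e^s}{\kappa}\Big(\frac{s_+}{L}\Big)^{\alpha},\qquad\qquad
\bar F(w,\zeta):=\frac{\tau e^s}{1+L}\,e^{s/L-1}.
\end{equation}
Both are nondecreasing functions of $s$, vanish at $w=0$, and take values in $[0,1/J]$. For $s>0$ we also define the amplification factor $M(s):=1+2\alpha/s$. Below, a product containing a zero weight is understood to be zero.

\begin{lemma}[Expectations]
\label{lem:mean}
Let $w\in[0,\tau]$ and let $\zeta$ be uniform on $(0,1]$. Then
$$
\bb E\,F(w,\zeta)=w,\qquad\bb E\,\bar F(w,\zeta)\leq w,\qquad
\bb E\big[F(w,\zeta)\,M(s)^\alpha\big]\leq w\,(1+1/h)^\alpha.
$$
\end{lemma}
\begin{proof}
We may assume $w>0$. The variable $\log\frac{w}{\tau\zeta}$ has density $\frac w\tau e^{-\lambda}$ on $\lambda\geq s_0$, where $s_0:=\log\frac w\tau\leq0$. Hence, for any measurable $g\geq0$,
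$$
\bb E\big[\tau e^sg(s)\big]=w\Big(\int_{s_0}^Lg(\lambda)\,\mathrm d\lambda+g(L)\Big).
$$
The first two claims follow by taking $g(\lambda)=(\lambda_+/L)^\alpha$ and $g(\lambda)=e^{\lambda/L-1}$.

The third expectation equals $w\int M^\alpha\,\mathrm d\nu$, where the probability measure $\nu$ has density $(\lambda/L)^\alpha/\kappa$ on $(0,L)$ and an atom of mass $1/\kappa$ at $L$. We have
$$
\int\lambda^{-\alpha}\,\mathrm d\nu(\lambda)=\frac{L+1}{\kappa L^\alpha}\leq\frac{\alpha+1}{L^\alpha}\leq\Big(\frac2L\Big)^\alpha.
$$
Minkowski's inequality then gives $(\int M^\alpha\,\mathrm d\nu)^{1/\alpha}\leq1+4\alpha/L\leq1+1/h$.
\end{proof}

\begin{lemma}[Continuity]
\label{lem:cont}
Let $w,w'\in[0,\tau]$ and $D\geq0$ satisfy $s=s(w,\zeta)>0$ and $w'\geq we^{-D}$. Then
\begin{align}
\label{eq:cont-soft}
F(w',\zeta)&\geq F(w,\zeta)\,e^{-M(s)D}&&\text{if }D\leq s/2,\\
\label{eq:cont-relax}
\bar F(w',\zeta)&\geq F(w,\zeta)\,e^{-(1+1/L)D}/(\alpha+1)&&\text{for every }D.
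\end{align}
\end{lemma}
\begin{proof}
We have $s(w',\zeta)\geq s-D$. If $D\leq s/2$, then $1-D/s\geq e^{-2D/s}$, which gives \eqref{eq:cont-soft}. For every $D$, we have $\bar F(w',\zeta)\geq\bar F(w,\zeta)\,e^{-(1+1/L)D}$. Moreover $\bar F(w,\zeta)\geq F(w,\zeta)/(\alpha+1)$, because $e^{s/L-1}\geq s/L\geq(s/L)^\alpha$ and $1+L\leq(\alpha+1)\kappa$.
\end{proof}

\paragraph{The tree of weights:} Consider the complete binary tree whose nodes are the dyadic intervals $v\subset[n]$. Its root is $[n]$, and its leaves are identified with the indices $i\in[n]$. The children of an internal node $v$ are denoted $v'$ and $v''$.

Candidate dithers are encoded by \emph{words} $\bs a\in\Sigma^n$ over the alphabet $\Sigma:=[2J]$. The word $\bs a$ stands for the dither $\bs\xi_{\bs a}\in\{0,\frac12\}^n$ with entries $\xi_{\bs a,i}:=\frac12(a_i\bmod2)$. The redundancy of this encoding only serves to make all weights small. The restriction of $\bs a$ to a node $v$ is $\bs a_v\in\Sigma^v$.

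To each internal node $v$ we attach a family $(\zeta_{v,\bs b})_{\bs b\in\Sigma^v}$ of uniform variables on $(0,1]$, and we add a last family $(\zeta_{*,\bs a})_{\bs a\in\Sigma^n}$. These $n$ families are independent of each other, and each of them is $m$-wise independent. App.~\ref{app:bits} explains how they are generated.

Let $u(\lambda):=2\dist(\lambda,\bb Z)\in[0,1]$ and
$$
f(u):=\frac{u^\alpha}{u^\alpha+(1-u)^\alpha},\qquad\text{so that}\qquad u^\alpha\leq f(u)\leq2^{\alpha-1}u^\alpha.
$$
For $\bs x\in\bb R^n$, the weights of a word at the leaves and at the internal nodes are
\begin{equation}
\label{eq:weights}
\mu_i(\bs x,\bs a):=\tfrac1J\,f\big(u(x_i+\xi_{\bs a,i})\big),\qquad
\mu_v(\bs x,\bs a):=F\big(\mu_{v'}(\bs x,\bs a)\,\mu_{v''}(\bs x,\bs a),\ \zeta_{v,\bs a_v}\big).
\end{equation}
For a set $W$ of nodes, the \emph{relaxed weights} $\mu^W_v(\bs x,\bs a)$ are defined by the same recursion with two changes. A leaf in $W$ receives the weight $1/(2J)$, and an internal node in $W$ uses $\bar F$ instead of $F$. Thus $\mu_v^\emptyset=\mu_v$.

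All weights are at most $1/J$, so the first argument of $F$ or $\bar F$ always lies in $[0,\tau]$. A weight at $v$ depends only on $\bs a_v$ and on $\bs x$ modulo $\bb Z^n$. We omit the index $v$ at the root.

\begin{lemma}[Total weight]
\label{lem:mass}
Fix $\bs x$ and $W$, and let $Z_v=Z^W_v(\bs x):=\sum_{\bs b\in\Sigma^v}\mu^W_v(\bs x,\bs b)$. Then $\bb E\,Z_v^m\leq e^m$ for every node $v$. If $W=\emptyset$, then $\bb E\,Z_v=1$.
\end{lemma}
\begin{proof}
At a leaf we have $Z_i=1$, because $u(\lambda+\frac12)=1-u(\lambda)$ and $f(u)+f(1-u)=1$.

Let $v$ be internal, and condition on the dithers of all nodes strictly below $v$. The terms of $Z_v$ are then $m$-wise independent and lie in $[0,1/J]$. By Lemma~\ref{lem:mean}, their expectations sum to at most $Z_{v'}Z_{v''}$, with equality if $W=\emptyset$. Since $Z_{v'}$ and $Z_{v''}$ are independent, the last claim follows by induction.

Lemma~\ref{lem:moment} bounds the conditional expectation of $Z_v^m$ by $(Z_{v'}Z_{v''}+m/J)^m$. By Minkowski's inequality and $m/J\leq1/n$,
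$$
(\bb E\,Z_v^m)^{1/m}\leq(\bb E\,Z_{v'}^m)^{1/m}(\bb E\,Z_{v''}^m)^{1/m}+1/n.
$$
Induction gives $(\bb E\,Z_v^m)^{1/m}\leq(1+1/n)^{|v|-1}\leq e$.
\end{proof}

\paragraph{Admissible words:} Suppose that $\mu(\bs y,\bs a)>0$. Then all the numbers $u_i:=u(y_i+\xi_{\bs a,i})$ are positive, and so are the margins $s_v$ that occur at the internal nodes in the computation of $\mu(\bs y,\bs a)$. We define the \emph{sensitivity} $\bs G=\bs G(\bs y,\bs a)\in\bb R^n$ by
$$
G_i:=\frac{8\alpha}{u_i}\prod_{v\ni i}M(s_v),
$$
where the product runs over the $h$ internal nodes that contain $i$. A word $\bs a$ is \emph{admissible} for $\bs y$ if
\begin{equation}
\label{eq:adm}
\zeta_{*,\bs a}\leq2\mu(\bs y,\bs a)\qquad\text{and}\qquad\|\bs G(\bs y,\bs a)\|_{L_\alpha}\leq200\alpha.
\end{equation}
It is \emph{strongly admissible} if both inequalities hold with their right-hand sides halved. The room between the two notions will absorb rounding errors.

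\begin{lemma}[Existence]
\label{lem:exist}
For each $\bs y$, a strongly admissible word exists with probability at least $1/10$.
\end{lemma}
\begin{proof}
Fix $\bs a$ and $i$. The dithers $\zeta_{v,\bs a_v}$ of the different nodes are independent, and we integrate them one at a time from the root downwards. We use the third bound of Lemma~\ref{lem:mean} at the nodes that contain $i$, and the identity $\bb E\,F=w$ at the others. As $(1+1/h)^h\leq e$, this gives
$$
\bb E\big[\mu(\bs y,\bs a)\,G_i^\alpha\big]\leq e^\alpha\Big(\frac{8\alpha}{u_i}\Big)^\alpha\prod_{j=1}^n\mu_j(\bs y,\bs a).
$$
We now sum over $\bs a$. Each coordinate $j\neq i$ contributes a factor $1$, while $\sum_{a_i}u_i^{-\alpha}\mu_i\leq2^\alpha$ by the upper bound on $f$. Averaging over $i$, we get
$$
\sum_{\bs a}\bb E\big[\mu(\bs y,\bs a)\,\|\bs G\|_{L_\alpha}^\alpha\big]\leq(16e\alpha)^\alpha.
$$

Let $N$ be the number of strongly admissible words and $Z:=\sum_{\bs a}\mu(\bs y,\bs a)$. Since $\bb E\,Z=1$, Markov's inequality gives
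$$
\bb E\,N=\sum_{\bs a}\bb E\big[\mu(\bs y,\bs a)\,1_{\|\bs G\|_{L_\alpha}\leq100\alpha}\big]\geq1-(16e/100)^\alpha\geq0.96.
$$
By pairwise independence of the $\zeta_{*,\bs a}$ and Lemma~\ref{lem:mass}, we have $\bb E\,N^2\leq\bb E\,Z+\bb E\,Z^2\leq1+e^2$. Therefore $\bb P[N>0]\geq(\bb E\,N)^2/\bb E\,N^2\geq1/10$.
\end{proof}

An admissible word has a large weight at every node, which is what will allow us to find it:
\begin{equation}
\label{eq:heavy}
\mu_v(\bs y,\bs a)\geq J^{-5}\qquad\text{for all nodes }v.
\end{equation}
Indeed, \eqref{eq:adm} gives $G_i\leq200\alpha n^{1/\alpha}$ for all $i$. Hence $u_i\geq n^{-1/\alpha}/25$, and so $\mu_i\geq25^{-\alpha}/(nJ)\geq J^{-3}$. For an internal node $v\ni i$ we have $G_i\geq16\alpha^2/s_v$. Hence $s_v/L\geq n^{-1/\alpha}/(75\log n)\geq n^{-1/\alpha-6}$, and so $\mu_v\geq\tau/(\kappa nJ)\geq J^{-5}$.

\paragraph{From a point of the ball to its center:} For an integer $k\geq1$, let $\cl W_k$ be the family of all sets of at most $400\alpha k$ nodes that are closed under taking ancestors. A nonempty member with $j$ nodes is a binary tree hanging from the root, and there are at most $4^j$ of these by the Catalan bound. Thus
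\begin{equation}
\label{eq:trees}
|\cl W_k|\leq e^{C\alpha k}.
\end{equation}
The next lemma is the core of the proof. It holds for every realization of the dithers.

\begin{lemma}[Transfer]
\label{lem:transfer}
Let $\bs a$ be admissible for $\bs y$, and let $\rho_p(\bs x-\bs y)\leq k$ for an integer $k\geq1$. There is a set $W\in\cl W_k$ such that
\begin{itemize}
\item[(i)] $\mu^W_v(\bs x,\bs a)\geq e^{-450\alpha^2k}\,\mu_v(\bs y,\bs a)$ for every node $v$;
\item[(ii)] the integer vector $\bs e:=\cl Q(\bs y+\bs\xi_{\bs a})-\cl Q(\bs x+\bs\xi_{\bs a})$ is supported on the leaves that belong to $W$, and $\|\bs e\|_1\leq401\alpha k$.
\end{itemize}
\end{lemma}
\begin{proof}
In this proof, $u_i$, $s_v$ and $G_i$ always refer to the pair $(\bs y,\bs a)$. Put
$$
z_i:=\min(1,|x_i-y_i|),\qquad g_i:=G_iz_i,\qquad g(v):=\sum_{i\in v}g_i,\qquad W:=\{v:\ g(v)>\alpha\}.
$$
The set $W$ is closed under taking ancestors.

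\emph{The size of $W$.} Let $\theta:=\alpha/(\alpha-1)$, so that $1/\theta=1/\alpha+1/p$, and let $A:=200k/n$. H\"older's inequality gives
$$
\|\bs g\|_{L_\theta}\leq\|\bs G\|_{L_\alpha}\|\bs z\|_{L_p}\leq\alpha A.
$$
In particular, $g(v)\leq n\|\bs g\|_{L_1}\leq200\alpha k$ for all $v$. If $|v|=2^j$, then $g(v)^\theta\leq2^{j(\theta-1)}\sum_{i\in v}g_i^\theta$. The number of nodes of size $2^j$ in $W$ is therefore at most
$$
\min\big\{n2^{-j},\ 2^{j(\theta-1)}nA^\theta\big\}=nA\,\min\big\{(2^jA)^{-1},\ (2^jA)^{\theta-1}\big\}.
$$
We sum the two geometric series, over $2^jA\geq1$ and over $2^jA<1$. Using $1-2^{-\lambda}\geq\lambda/2$ for $\lambda=\theta-1=1/(\alpha-1)$, we obtain
$$
|W|\leq nA\,\big(2+2(\alpha-1)\big)=400\alpha k.
$$
Hence $W\in\cl W_k$.

\emph{The weights.} Define $D_i:=8\alpha z_i/u_i$ at the leaves and $D_v:=M(s_v)(D_{v'}+D_{v''})$ at the internal nodes. Since $M\geq1$, we have $D_v\leq g(v)$. For a node of size $2^j$, define also
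$$
E_v:=(1+1/L)^j\,\log(\alpha+1)\,\big|\{\tilde v\in W:\ \tilde v\subset v\}\big|,
$$
where $\tilde v=v$ is allowed. We show by induction that
\begin{equation}
\label{eq:induct}
\mu^W_v(\bs x,\bs a)\geq e^{-D_v-E_v}\,\mu_v(\bs y,\bs a).
\end{equation}
There are four cases.
\begin{itemize}
\item \emph{A leaf $i\in W$.} Here $\mu^W_i(\bs x,\bs a)=1/(2J)\geq\mu_i(\bs y,\bs a)/2$, and $E_i\geq\log2$.

\item \emph{A leaf $i\notin W$.} Here $D_i\leq\alpha$, so that
\begin{equation}
\label{eq:small}
|x_i-y_i|=z_i\leq u_i/8.
\end{equation}
Thus $u(x_i+\xi_{\bs a,i})$ differs from $u_i$ by at most $2z_i\leq u_i/4$. On $(0,1)$ we have
$$
0\leq(\log f)'(u)=\frac{\alpha\,(1-f(u))}{u(1-u)}\leq\frac{2\alpha}u.
$$
The last bound is clear for $u\leq\frac12$, and it follows from $f(u)\geq u$ for $u\geq\frac12$. The logarithm of the weight therefore drops by at most $(4\alpha/u_i)\,2z_i=D_i$.

\item \emph{An internal node $v\notin W$.} No node below $v$ is in $W$, so $E_{v'}=E_{v''}=0$. Put $D:=D_{v'}+D_{v''}$. From $(2\alpha/s_v)D\leq D_v\leq g(v)\leq\alpha$ we get $D\leq s_v/2$. Then \eqref{eq:cont-soft} gives \eqref{eq:induct}.

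\item \emph{An internal node $v\in W$.} Apply \eqref{eq:cont-relax} with $D:=D_{v'}+D_{v''}+E_{v'}+E_{v''}$. Since $1+1/L\leq M(s_v)$, we have $(1+1/L)D+\log(\alpha+1)\leq D_v+E_v$, as required.
\end{itemize}
Finally, $D_v\leq200\alpha k\leq50\alpha^2k$. Also $E_v\leq400\alpha^2k$, because $(1+1/L)^h\leq2$ and $\log(\alpha+1)\leq\alpha/2$. This proves (i).

\emph{The offset.} If $i\notin W$, then \eqref{eq:small} shows that $|x_i-y_i|<\dist(y_i+\xi_{\bs a,i},\bb Z)$, so $e_i=0$. In all cases $|e_i|\leq|x_i-y_i|+1$. Hence $\|\bs e\|_1\leq k+|W|$, which proves (ii).
\end{proof}

\paragraph{One event for all inputs:} We now take $m$ independent copies of the whole system of dithers, indexed by $t\in[m]$. Let $\cl G:=\frac1n\bb Z^n$, which has $n^n$ points modulo $\bb Z^n$. With $R_k:=2e^{450\alpha^2k}$, let $\cl N(\bs x,W,k)$ be the set of pairs $(t,\bs a)$ such that $\zeta_{*,\bs a}\leq R_k\,\mu^W(\bs x,\bs a)$ in copy $t$.

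\begin{lemma}[Good event]
\label{lem:event}
With probability at least $1-2^{-n}$, the following hold for all $\bs x\in\cl G$ and all sets $W$ of nodes:
\begin{itemize}
\item[(E1)] $Z^W_v(\bs x)\leq e^2$ for every node $v$ of every copy;
\item[(E2)] $|\cl N(\bs x,W,k)|\leq23mR_k$ for every $k\in[2n]$;
\item[(E3)] some copy has a word that is strongly admissible for $\bs x$;
\item[(E4)] all the variables $\zeta$ of all the copies are at least $J^{-3n}$.
\end{itemize}
\end{lemma}
\begin{proof}
By periodicity, there are at most $n^n4^n$ pairs $(\bs x,W)$ to consider. By Lemma~\ref{lem:mass} and Markov's inequality, (E1) fails with probability at most $n^n4^n\cdot2nm\,e^{-m}$.

Next, condition on values of the tree dithers for which (E1) holds. Then $|\cl N(\bs x,W,k)|$ is a sum of $m$-wise independent indicators, with expectation at most $e^2mR_k$. By Lemma~\ref{lem:moment} and Markov's inequality, it exceeds $e\,(e^2mR_k+m)$ with probability at most $e^{-m}$. This level is at most $23mR_k$. Hence the probability that (E1) holds and (E2) fails is at most $n^n4^n\cdot2n\,e^{-m}$.

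By Lemma~\ref{lem:exist}, (E3) fails with probability at most $n^ne^{-m/10}$. Lastly, (E4) fails with probability at most $mn(2J)^nJ^{-3n}$. By \eqref{eq:param}, each of these four bounds is at most $e^{-4n}$, and $4e^{-4n}\leq2^{-n}$.
\end{proof}

On this event, the words that have a large weight at every node can be found from the leaves upwards, since (E1) limits their number at each node. The details, including the control of rounding errors, are in App.~\ref{app:bits}.

\begin{lemma}[Search]
\label{lem:search}
Assume (E1) and (E4). Fix a copy, a point $\bs x\in\cl G$, a set $W$ of nodes and a power of two $\eta\in(0,1)$. In time $(J/\eta)^C$ one can compute a list that contains every word with $\min_v\mu^W_v(\bs x,\bs a)\geq\eta$, and only words with $\min_v\mu^W_v(\bs x,\bs a)\geq\eta/2$. For each listed word one also obtains $\mu^W(\bs x,\bs a)$, $\zeta_{*,\bs a}$ and, if $W=\emptyset$, $\|\bs G(\bs x,\bs a)\|_{L_\alpha}$, all within a relative error of $1\%$. Only the first $C(nh\log J+\log\frac1\eta)$ binary digits of the variables $\zeta$ are read.
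\end{lemma}

\begin{proof}[Proof of Prop.~\ref{prop:general}]
We first define the rule. Given $\bs y$, let $\hat{\bs y}:=\lfloor n\bs y\rfloor/n\in\cl G$. In each copy, run the search of Lemma~\ref{lem:search} at $\hat{\bs y}$ modulo $\bb Z^n$, with $W=\emptyset$ and $\eta=J^{-5}$. Select the first listed word $\bs a$ whose computed values satisfy $\zeta_{*,\bs a}\leq\frac32\mu(\hat{\bs y},\bs a)$ and $\|\bs G\|_{L_\alpha}\leq150\alpha$, and set $\bs\xi(\bs y):=\bs\xi_{\bs a}$. If no word qualifies, or if the time bound of Lemma~\ref{lem:search} is exceeded, set $\bs\xi(\bs y):=\bs0$. This rule runs in time $n^{C\alpha}$ for every seed, and the length of the seed is bounded in App.~\ref{app:bits}. As $\frac12\in\frac1n\bb Z$, we have $\Amap(\bs y)=\Amap(\hat{\bs y})$.

From now on, assume the event of Lemma~\ref{lem:event}. By (E3) and \eqref{eq:heavy}, a strongly admissible word is listed, and it passes the test. Conversely, every word that passes the test satisfies \eqref{eq:adm}. So for every $\bs y$ the rule selects a word that is admissible for $\hat{\bs y}$ in one of the copies.

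We will use the elementary count
\begin{equation}
\label{eq:count}
\big|\{\bs e\in\bb Z^j:\ \|\bs e\|_1\leq b\}\big|\leq2^b\sum_{\bs e\in\bb Z^j}2^{-\|\bs e\|_1}=2^b3^j.
\end{equation}
Suppose first that $k>n$. For $\bs y\in\cl B_k(\bs x)$, the point $\Amap(\bs y)$ lies in $\frac12\bb Z^n$, within $\ell_1$-distance $k+\frac32n\leq3k$ of $\lfloor\bs x\rfloor$. By \eqref{eq:count}, there are at most $2^{6k}3^n\leq e^{Ck}$ such points.

Suppose now that $1\leq k\leq n$, and put $k':=\lceil k\rceil+1\leq n+1$. For $\bs y\in\cl B_k(\bs x)$, the vectors $\hat{\bs y}-\hat{\bs x}$ and $\bs y-\bs x$ differ by at most $1/n$ in each coordinate, so $\rho_p(\hat{\bs y}-\hat{\bs x})\leq k'$. Let $(t,\bs a)$ be the copy and the word selected for $\bs y$. By Lemma~\ref{lem:transfer} and \eqref{eq:adm}, there is a set $W\in\cl W_{k'}$ such that
\begin{equation}
\label{eq:witness}
(t,\bs a)\in\cl N(\hat{\bs x},W,k')\qquad\text{and}\qquad\Amap(\bs y)=\cl Q(\hat{\bs x}+\bs\xi_{\bs a})-\bs\xi_{\bs a}+\bs e,
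\end{equation}
where $\bs e\in\bb Z^n$ is supported on the leaves in $W$ and $\|\bs e\|_1\leq401\alpha k'$.

By \eqref{eq:trees}, there are at most $e^{C\alpha k'}$ choices of $W$. Given $W$, there are at most $23mR_{k'}$ choices of $(t,\bs a)$ by (E2), and at most $e^{C\alpha k'}$ choices of $\bs e$ by \eqref{eq:count}. Since $k'\leq3k$ and $m\lesssim n\log n$, the product of these numbers is at most $n\log(n)\,e^{C\alpha^2k}$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:euclid}]
Take $\alpha=4$, so that $p=2$. By \eqref{eq:rho}, we have $\bs x+r\bb B^n_2\subset\cl B_k(\bs x)$ with $k=1+\sqrt n\,r/\delta$. Hence \eqref{eq:general} gives \eqref{eq:euclid}. For $q\geq2$, a set of $\ell_q$-diameter at most $\delta n^{1/q}/\Gamma$ lies in a Euclidean ball of radius $\delta\sqrt n/\Gamma$, which gives the last statement.
\end{proof}

\section{Proof of Proposition~\ref{prop:list}}
\label{sec:proof-list}

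We keep the normalizations of Sec.~\ref{sec:proof-main} and work on the event of Lemma~\ref{lem:event}. The algorithm enumerates the objects that were counted in the proof of Prop.~\ref{prop:general}. If $k>n$, it lists the at most $e^{Ck}$ points of $\frac12\bb Z^n$ within $\ell_1$-distance $3k$ of $\lfloor\bs x\rfloor$.

Otherwise, let $k':=k+1$, and let $\eta$ be a power of two between $\frac14J^{-5}e^{-450\alpha^2k'}$ and $J^{-5}e^{-450\alpha^2k'}$. For every copy $t$ and every $W\in\cl W_{k'}$, run the search of Lemma~\ref{lem:search} at $\hat{\bs x}$ with this $W$ and this $\eta$. Keep the words whose computed values satisfy $\zeta_{*,\bs a}\leq\frac32R_{k'}\,\mu^W(\hat{\bs x},\bs a)$. For each kept word, output the points
$$
\cl Q(\hat{\bs x}+\bs\xi_{\bs a})-\bs\xi_{\bs a}+\bs e
$$
for all $\bs e\in\bb Z^n$ supported on the leaves in $W$ with $\|\bs e\|_1\leq401\alpha k'$.

The list is complete. Indeed, let $\bs y\in\cl B_k(\bs x)$, and take $t$, $\bs a$ and $W$ as in \eqref{eq:witness}. By \eqref{eq:heavy} and Lemma~\ref{lem:transfer}(i), we have $\mu^W_v(\hat{\bs x},\bs a)\geq\eta$ at every node, so the search finds $\bs a$. By \eqref{eq:witness}, this word is kept and $\Amap(\bs y)$ is output.

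Every kept pair $(t,\bs a)$ satisfies $\zeta_{*,\bs a}\leq2R_{k'}\mu^W(\hat{\bs x},\bs a)$, and hence belongs to $\cl N(\hat{\bs x},W,k'+1)$. As $k'+1\leq2n$, the bounds (E2), \eqref{eq:trees} and \eqref{eq:count} show that at most $n\log(n)\,e^{C\alpha^2k}$ points are output. Finally, there are $m|\cl W_{k'}|$ searches, each of cost $(J/\eta)^C$, so the total time is $n^{C\alpha}e^{C\alpha^2k}$.\qed

\appendix

\section{Moments under limited independence}
\label{app:moment}

The following is a standard moment bound, of the kind used in \cite{sss}.

\begin{lemma}
\label{lem:moment}
Let $(X_j)$ be a finite family of $m$-wise independent variables with values in $[0,\beta]$ and $\sum_j\bb E\,X_j\leq S$. Then $\bb E\,(\sum_jX_j)^m\leq(S+m\beta)^m$.
\end{lemma}
\begin{proof}
Let $Y=X_{j_1}\cdots X_{j_l}$ with $0\leq l<m$, repetitions being allowed. If $j$ is one of $j_1,\dots,j_l$, then $\bb E\,YX_j\leq\beta\,\bb E\,Y$. Otherwise $\bb E\,YX_j=\bb E\,Y\,\bb E\,X_j$. Summing over $j$ and over all tuples gives $\bb E\,(\sum_jX_j)^{l+1}\leq(S+l\beta)\,\bb E\,(\sum_jX_j)^l$, and the claim follows by induction.
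\end{proof}

\section{The seed, and proof of Lemma~\ref{lem:search}}
\label{app:bits}

Since $2J$ is a power of two, each index set $\Sigma^v$ can be identified with a finite field of characteristic two. For each family of dithers, draw independent uniform polynomials $P_1,P_2,\dots$ of degree less than $m$ over the corresponding field. Let the $j$-th binary digit of the dither indexed by $\bs b$ be the first bit of $P_j(\bs b)$. The resulting variables are exactly uniform and $m$-wise independent.

The searches of Secs.~\ref{sec:proof-main} and~\ref{sec:proof-list} have $\log\frac1\eta\lesssim\alpha^2n$, so they read only the first $B=C\alpha^2nh^2$ digits. The seed consists of $P_1,\dots,P_B$ for each of the $mn$ families, which makes $\poly(n,\alpha)\leq n^{C\alpha}$ bits. The remaining polynomials are used only in the analysis. The conclusions of our propositions depend on the seed alone, and they hold whenever the event of Lemma~\ref{lem:event} does.

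\begin{proof}[Proof of Lemma~\ref{lem:search}]
We first evaluate the weights of a single word. By \eqref{eq:F}, both $F$ and $\bar F$ are continuous functions of $\lambda=w/\zeta$, and they are constant for $\lambda\geq1/J$. For $\lambda\leq1/J$ they equal
$$
\frac\lambda\kappa\Big(\frac{(\log(\lambda/\tau))_+}{L}\Big)^\alpha\qquad\text{and}\qquad\frac{\lambda\,(J\lambda)^{1/L}}{1+L},
$$
respectively. Both are thus $2$-Lipschitz in $\lambda$. By (E4), if the two weights entering a node and the dither of this node are known within $\epsilon\leq J^{-3n}/2$, then $\lambda$ and the new weight are known within $CJ^{6n}\epsilon$. There are $h$ levels, and logarithms and exponentials can be evaluated in time polynomial in the number of digits. Hence, working with $C(nh\log J+\log\frac1\eta)$ digits, we obtain in polynomial time all the weights, the dithers and the ratios $w/(\tau\zeta)$ of the word within $\epsilon_0:=c\,\eta J^{-3n}/h$.

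We now build a list at each node, from the leaves upwards. The candidates at a leaf are the $2J$ letters. The candidates at an internal node are the concatenations of a word listed at $v'$ with a word listed at $v''$. A candidate is kept if its computed weight is at least $3\eta/4$. Thus a word whose weights are all at least $\eta$ is never discarded, and every kept word has weight at least $\eta/2$. By (E1), each list has at most $2e^2/\eta$ entries, so the total time is $(J/\eta)^C$.

For a listed word, $\mu^W\geq\eta/2$ and $\zeta_{*,\bs a}\geq J^{-3n}$, so both are known within $1\%$ if $c$ is small. Let $W=\emptyset$. The $u_i$ are positive rationals that are known exactly. Each margin is the logarithm, truncated at $L$, of a ratio larger than $1$, so it is known within $C\epsilon_0$. It also satisfies $s_v\geq\mu_v\geq\eta/2$. Each $G_i$ is therefore known within a relative error $Ch\epsilon_0/\eta$, and so is $\|\bs G\|_{L_\alpha}$. This error is below $1\%$ if $c$ is small.
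\end{proof}

\section{The lower bound}
\label{app:lower}

For completeness, we recall the known proof of \eqref{eq:lower}. Consider a $(\Gamma,\Lambda)$-hash with $\Lambda$ finite, so that every bounded set meets finitely many cells. Let $\bb B$ be the open unit ball of the norm, and put $r:=\Delta/(2\Gamma)$.

If $\cl S$ is the closure of a cell, then $\cl S-\cl S$ lies in the closure of $\Delta\bb B$. The Brunn--Minkowski inequality gives first $\vol(\cl S)^{1/n}\leq\frac\Delta2\vol(\bb B)^{1/n}$, and then
$$
\vol(\cl S+r\bb B)\geq\big(\vol(\cl S)^{1/n}+r\vol(\bb B)^{1/n}\big)^n\geq(1+1/\Gamma)^n\vol(\cl S).
$$
Each point lies in $\cl S+r\bb B$ for at most $\Lambda$ cells. Summing over the cells that meet $R\bb B$, we get $\Lambda(R+\Delta+r)^n\geq(1+1/\Gamma)^nR^n$. Letting $R\to\infty$ gives $\Lambda\geq(1+1/\Gamma)^n$.

Finally, Lebesgue's covering theorem, applied to a large cube, provides a point that lies in the closures of $n+1$ cells. Hence $\Lambda\geq n+1$.

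\end{document}
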